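\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sph}{\mathbf S^{d-1}}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Noncommutative rough singular integrals]
{A short proof of the weak type $(1,1)$ bound for noncommutative rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
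We give a short, self-contained proof that homogeneous singular integrals with
kernel in $L\log^+L(\Sph)$ are of weak type $(1,1)$ on operator-valued functions.
The diagonal and off-diagonal bad functions are handled together, by an $L_{4/3}$
estimate along tubes, Plancherel's theorem and the M.~Riesz inequality.
\end{abstract}

\maketitle

\section{Introduction}

The endpoint theory of singular integrals acting on operator-valued functions goes
back to Parcet \cite{Par09}. He built a Calder\'on--Zygmund decomposition from
Cuculescu's projections \cite{Cuc71} and proved the weak type $(1,1)$ inequality
for kernels with Lipschitz regularity. Cadilhac \cite{Cad18} shortened that proof.
Cadilhac, Conde-Alonso and Parcet \cite{CCP22} then found a decomposition with a
bounded good part, which allows weaker regularity (see also \cite{HLX23}). For
convolution kernels, H\"ormander's condition is now known to suffice \cite{HWWXb}.

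Rough homogeneous kernels are not covered by these results. In the scalar case
their weak type $(1,1)$ is due to Christ and Rubio de Francia \cite{CR88} and
Hofmann \cite{Hof88} in the plane, and to Seeger \cite{See96} in all dimensions.
In the operator-valued case, Lai treated the rough maximal operator in \cite{Lai24},
and the rough singular integral with kernel in $L(\log^+L)^{5/2}$ in \cite{Lai26}.
Cao, Li and Wu \cite{CLW26} and Hong, Wang, Wang and Xu \cite{HWWXa} reached
Seeger's class $L\log^+L$. Our purpose is to give a simpler proof of these results
for homogeneous singular integrals.

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$.
Equip $\A=L_\infty(\R^d)\bar\otimes\M$, $d\ge2$, with the trace
$\vphi(f)=\int\tau(f(x))\,dx$. For $\Om\in L\log^+L(\Sph)$ with
$\int\Om\,d\sigma=0$, put
\[
Tf(x)=\mathrm{p.v.}\int_{\R^d}\frac{\Om(y/|y|)}{|y|^d}f(x-y)\,dy,\qquad
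A_\Om=\int_{\Sph}|\Om|\Big(1+\log^+\frac{|\Om|}{\|\Om\|_1}\Big)d\sigma .
\]
The operator $T$ is bounded on $L_2(\A)$; see Lemma \ref{l:L2}.

\begin{theorem}\label{t:main}
Let $\Om\in L\log^+L(\Sph)$ have mean zero. Then $T$ extends from
$L_1(\A)\cap L_2(\A)$ to $L_1(\A)$, and for all $f\in L_1(\A)$ and $\lambda>0$,
\[
\lambda\,\vphi\big(\chi_{(\lambda,\infty)}(|Tf|)\big)\le C_d\,A_\Om\|f\|_{L_1(\A)} .
\]
\end{theorem}

\begin{remark}
Since $1+t\le2(1+t^{5/2})$ for $t\geq0$, the constant $A_\Om$ is at most twice
the constant $\mathcal C_\Om$ of \cite{Lai26}. So Theorem \ref{t:main} contains
\cite[Theorem 1.1]{Lai26}. The $L\log^+L$ statement is due to \cite{CLW26,HWWXa},
and only the proof is new. Those two papers also treat Seeger's nonhomogeneous
kernels, which we do not consider.
\end{remark}

The proofs in \cite{Lai26,CLW26,HWWXa} have a common plan. They resolve the
off-diagonal terms into Parcet's two families of blocks, each indexed by two scales.
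One family needs its own $L_2$ orthogonality argument. The other needs a $TT^*$
argument, split into near and far scales, and Seeger's $L_1$ estimate for
microlocalized kernels. The blocks are used because the simpler decomposition of
\cite{CCP22} appears unsuited to $TT^*$, as is observed in both \cite{Lai26} and
\cite{HWWXa}.

We work directly with the decomposition of \cite{CCP22}. Like Seeger, we cut the
kernel into narrow sectors, and for the sector with axis $v$ we separate the
frequencies that are nearly orthogonal to $v$. Two changes then shorten the argument.

First, we estimate the contribution of a sector in $L_{4/3}$ instead of $L_2$.
The Cauchy--Schwarz inequality then reduces the sum over scales to a positive
operator made of averages of projections, whose $L_2$ norm is easy to bound.
This removes the two families of blocks and the $TT^*$ analysis of the bad functions.

Second, we estimate the remaining frequencies in $L_2$ instead of $L_1$, by
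Plancherel's theorem. No Littlewood--Paley decomposition or multiplier kernel
estimate is needed. In particular the frequency cutoffs may be sharp. We take
them to be polyhedral cones, so the M.~Riesz inequality makes them uniformly
bounded on $L_6$, and this is enough to retain a gain in $L_{4/3}$.

Apart from the sectors, the truncation of $\Om$ by height is also taken from
\cite{CR88,See96}. Lemma \ref{l:cube} is a form of the H\"older estimate used for
off-diagonal terms in \cite{CCP22,HLX23}. Adding consecutive bad functions before
taking $L_1$ norms is the device by which \cite{CLW26,HWWXa} reach $L\log^+L$, and
Lemma \ref{l:window} is essentially the computation in \cite[Lemma 2.2]{HWWXa}.
A weighted sum of stopping projections also controls the off-diagonal terms in
\cite{HWWXb}, there through a spectral cut. Our bound for the sum $W$ below follows
the usual argument for the dual Doob inequality in $L_2$; compare \cite{Jun02}.
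All these ingredients are proved here.

\subsection*{Outline of the paper}
Section \ref{s:pre} contains notation and two classical estimates. In Section
\ref{s:thm} we deduce Theorem \ref{t:main} from one proposition about bounded
kernels. That proposition is proved in Section \ref{s:prop}.

\section{Preliminaries}\label{s:pre}

\subsection{Basic notation}
We write $X\lc Y$ if $X\le CY$ with $C$ depending only on $d$. Surface measure on
$\Sph$ is denoted by $\sigma$. We put $\re x=(x+x^*)/2$ and
$\widehat f(\xi)=\int e^{-i\inn x\xi}f(x)\,dx$.

\subsection{Noncommutative $L_p$-spaces}
We use only basic facts, for which see \cite{FK86,PX03}. These are H\"older's
inequality, duality, and the identification $L_p(\A)=L_p(\R^d;L_p(\M))$ for
$1\le p<\infty$. Both norms are written $\|\cdot\|_p$. Plancherel's theorem holds
in $L_2(\A)$ because $L_2(\M)$ is a Hilbert space. The distribution function
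$d_t(x)=\vphi(\chi_{(t,\infty)}(|x|))$ satisfies
\begin{equation}\label{e:dist}
d_{s+t}(x+y)\le d_s(x)+d_t(y),\qquad d_0(ex),\ d_0(xe)\le\vphi(e)
\end{equation}
for $s,t\ge0$ and every projection $e$. The space $L_{1,\infty}(\A)$, with
quasi-norm $\sup_{t>0}t\,d_t(x)$, is complete.

\subsection{Conditional expectations}
Let $\Q_k$ be the set of dyadic cubes of side $2^{-k}$, and let $\A_k\subset\A$
consist of the functions that are constant on each of them. The conditional
expectation of $f$ is $f_k=\sum_{Q\in\Q_k}f_Q\chi_Q$, where $f_Q=|Q|^{-1}\int_Qf$.
If $c_k\in\A_k$, we write $c_Q$ for its value on $Q\in\Q_k$. A \emph{step function}
is a finite sum of terms $\chi_Q\otimes a$ with $Q$ dyadic and $a\in\M\cap L_1(\M)$.
Step functions are dense in $L_p(\A)\cap L_r(\A)$ for $1\le p,r<\infty$.

\subsection{Two classical estimates}
Fix a nonnegative $\phi\in C_c^\infty((\frac14,1))$ with $\sum_{j\in\Z}\phi(2^jr)=1$
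for $r>0$. For $\omega\in L_1(\Sph)$ set
\[
K_j^\omega(x)=\phi(2^j|x|)\frac{\omega(x/|x|)}{|x|^d}.
\]
This kernel is supported in $\{|x|<2^{-j}\}$, and $\|K_j^\omega\|_1\lc\|\omega\|_1$.
In polar coordinates,
\begin{equation}\label{e:polar}
\widehat{K_j^\omega}(\xi)=\int_{\Sph}\omega(\theta)\,\Phi(2^{-j}\inn\theta\xi)\,d\sigma(\theta),
\qquad \Phi(t)=\int_0^\infty\phi(r)e^{-irt}\,\frac{dr}r,
\end{equation}
and $\Phi$ is a Schwartz function. Put $T_Jf=\sum_{|j|\le J}K_j^\Om*f$.
From now on we normalize $\|\Om\|_1=1$, so that $A_\Om\ge1$.
The first estimate goes back to Calder\'on and Zygmund \cite{CZ56}.

\begin{lemma}\label{l:L2}
We have $\sum_j|\widehat{K_j^\Om}(\xi)|\lc A_\Om$ for $\xi\ne0$. Hence the operators
$T_J$ have norm $\lc A_\Om$ on $L_2(\A)$ and converge strongly.
\end{lemma}

\begin{proof}
For $0<|t|\le u$,
\[
\sum_j|\Phi(2^{-j}t)-\Phi(2^{-j}u)|\lc1+\log(u/|t|).
\]
Indeed, the terms with $2^j\ge u$ are $O(2^{-j}u)$, those with $2^j\le|t|$ are
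$O(2^j/|t|)$, and the others are $O(1)$. Since $\Om$ has mean zero, we may subtract
$\Phi(2^{-j}|\xi|)$ under the integral in \eqref{e:polar}. Therefore
\[
\sum_j|\widehat{K_j^\Om}(\xi)|\lc
\int_{\Sph}|\Om(\theta)|\Big(1+\log\frac{|\xi|}{|\inn\theta\xi|}\Big)d\sigma(\theta).
\]
Now use $x\log y\le2x\log^+x+2\sqrt y$ for $x\geq0$, $y\geq1$, and the
integrability of $|\inn\theta\xi|^{-1/2}$ on the sphere.
\end{proof}

The strong limit agrees with the principal value on smooth compactly supported
functions, and is the operator $T$ on $L_2(\A)$. The second estimate is a well-known
case of the UMD property of $L_p(\M)$ \cite{PX03}. We recall the argument of
M.~Riesz \cite{Rie28}.

\begin{lemma}\label{l:riesz}
Let $P$ be the Fourier projection onto a half-space $\{\xi:\inn\xi z>0\}$, $z\ne0$.
Then $\|Ph\|_6\le C\|h\|_6$ for $h\in L_2(\A)\cap L_6(\A)$, with $C$ absolute.
\end{lemma}

\begin{proof}
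By linearity and density, we may take $h$ to be a finite sum of real Schwartz
functions times self-adjoint elements of $\M\cap L_1(\M)$. Then $2Ph=h+i\tilde h$
with $\tilde h\in L_6(\A)$ self-adjoint. Six frequencies in the half-space cannot
add up to zero, so $\vphi((h+i\tilde h)^6)=0$. Expanding and using H\"older's
inequality, we get
$\|\tilde h\|_6^6\le(\|h\|_6+\|\tilde h\|_6)^6-\|\tilde h\|_6^6$.
Thus $(2^{1/6}-1)\|\tilde h\|_6\le\|h\|_6$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:thm}

It is enough to find $C_0=C_0(d)$ such that
\begin{equation}\label{e:goal}
d_{C_0A_\Om}(Tf)\lc\|f\|_1\qquad\text{for every positive step function }f.
\end{equation}
Rescaling $f$ then gives every level $\lambda$. A general step function is a
combination of four positive ones of no larger norm, and \eqref{e:dist} applies.
Finally, $T$ extends by density to a bounded map $L_1(\A)\to L_{1,\infty}(\A)$.
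On $L_1(\A)\cap L_2(\A)$ the extension is the original operator, because convergence
in $L_2$ or in $L_{1,\infty}$ implies convergence in measure.
We fix a positive step function $f$ for the rest of the paper.

\subsection{Noncommutative Calder\'on--Zygmund decomposition}
We recall the construction of \cite{Cuc71,CCP22} at height $1$. Choose $k_0$ with
$f_k\le1$ for $k\le k_0$. Put $q_k=1$ and $p_k=0$ for $k\le k_0$, and recursively
\[
p_k=\chi_{(1,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k=q_{k-1}-p_k\qquad(k>k_0).
\]
These are projections in $\A_k$, and the $p_k$ are mutually orthogonal.
By the spectral calculus and the inequality $f_k\le2^df_{k-1}$,
\begin{equation}\label{e:cuc}
q_kf_kq_k\le1,\qquad q_{k-1}f_kq_{k-1}\le2^d,\qquad
p_kf_kq_k=0,\qquad p_k\le p_kf_kp_k .
\end{equation}
For large $k$ we have $f_{k-1}=f_k=f$, so $p_k=0$ and $q_k$ equals a fixed
projection $q$. Thus $\sum_kp_k=1-q$ is a finite sum, and
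\begin{equation}\label{e:mass}
\vphi(p_k)\le\vphi(p_kf),\qquad \vphi(1-q)\le\vphi((1-q)f)\le\|f\|_1 .
\end{equation}
By telescoping, $f=g+\sum_kb_k$, where
\begin{equation}\label{e:cz}
g=qfq+\sum_kp_kf_kp_k,\qquad b_k=q_{k-1}fq_{k-1}-q_kfq_k-p_kf_kp_k .
\end{equation}
Using $p_kf_kq_k=0$, we can also write
\begin{equation}\label{e:bk}
b_k=2\re\big[p_k(f-f_k)(q_k+\tfrac12p_k)\big].
\end{equation}

As in \cite{Par09}, let
\[
\zeta=1-\bigvee_k\bigvee_{Q\in\Q_k}\chi_{3Q}\otimes p_Q,
\qquad\text{so that}\qquad \vphi(1-\zeta)\le3^d\|f\|_1 .
\]
If $Q\in\Q_k$ and $j\ge k$, then $K_j^\Om*(\chi_Qb_k)$ is supported in $3Q$.
By \eqref{e:bk} its values have the form $p_Qa+a'p_Q$. Hence
\begin{equation}\label{e:local}
\zeta(K_j^\Om*b_k)\zeta=0\qquad(j\ge k).
\end{equation}

We shall prove that if
\begin{equation}\label{e:test}
\mu\ge\|f\|_1,\qquad\|h\|_\infty\le1,\qquad\|h\|_2^2\le\mu,
\end{equation}
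and $h=\zeta h\zeta$, then
\begin{equation}\label{e:pair}
|\vphi(h^*\,T_Jf)|\le C_0A_\Om\,\mu\qquad\text{for all }J.
\end{equation}

To see that this implies \eqref{e:goal}, let $J\to\infty$, so that \eqref{e:pair}
holds for $T$. Let $X=U|X|$ be the polar decomposition of
$X=\zeta(Tf)\zeta\in L_2(\A)$, and let $\eta=\chi_{(C_0A_\Om,\infty)}(|X|)$.
If $\vphi(\eta)>\|f\|_1$, we may take $h=U\eta$ and $\mu=\vphi(\eta)$. This gives
$\vphi(\eta|X|)\le C_0A_\Om\vphi(\eta)$, which contradicts the definition of $\eta$.
So $d_{C_0A_\Om}(X)\le\|f\|_1$. Since
$Tf=X+(1-\zeta)Tf+\zeta(Tf)(1-\zeta)$, the bound \eqref{e:goal} follows from
\eqref{e:dist}.

\subsection{Estimate for the good function}
The terms of $g$ are supported on orthogonal projections. So \eqref{e:cuc} gives
$0\le g\le2^d$, and clearly $\vphi(g)=\|f\|_1$. By Lemma \ref{l:L2},
\begin{equation}\label{e:good}
|\vphi(h^*\,T_Jg)|\lc A_\Om\|h\|_2\|g\|_2\lc A_\Om\,\mu .
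\end{equation}

\subsection{Estimates for the bad functions}
Let $n\ge1$. Call a finitely supported sequence $(\beta_k)_{k\in\Z}$
\emph{$n$-admissible} if
\[
\beta_k=e_k(f-f_k)c_k,
\]
where $e_k,c_k\in\A_k$, the $e_k$ are projections, and
\begin{equation}\label{e:adm}
\sum_ke_k\le n(1-q),\qquad c_k^*f_kc_k\le2^d .
\end{equation}
Replacing some terms by zero preserves this property. By \eqref{e:bk} and
\eqref{e:cuc}, we have $b_k=2\re\beta_k$ for a sequence that is $n$-admissible for
every $n\ge1$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{p:main}
Let $\omega\in L_\infty(\Sph)$, let $(\beta_k)$ be $n$-admissible, and let $h,\mu$
satisfy \eqref{e:test}. Then
\[
\Big|\vphi\Big(h^*\sum_kK_{k-n}^\omega*\re\beta_k\Big)\Big|
\lc n2^{-n/16}\|\omega\|_\infty\,\mu .
\]
\end{proposition}

Its proof is in Section \ref{s:prop}. When $\omega$ is large, the proposition is
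useful only for large $n$. The following lemma disposes of the first $N$ values of $n$.

\begin{lemma}\label{l:window}
For each $N\ge1$ there are an $N$-admissible sequence $(\beta_k)$ and functions $z_k$
such that
\[
\sum_{l=k-N+1}^kb_l=z_k+2\re\beta_k,\qquad\sum_k\|z_k\|_1\le4N\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Let $e_k=q_{k-N}-q_k=p_{k-N+1}+\dots+p_k$ and $\beta_k=e_k(f-f_k)q_k$.
Since $\sum_ke_k=N(1-q)$, this sequence is $N$-admissible. Summing \eqref{e:cz}
gives the required identity with
\[
z_k=e_kfe_k-\sum_{l=k-N+1}^kp_lf_lp_l+2\re(e_kf_kq_k).
\]
The first two terms each have $L_1$ norm $\vphi(e_kf)$. By \eqref{e:cuc} and
\eqref{e:mass},
\[
\|e_kf_kq_k\|_1\le\|e_k\|_2\,\|e_kf_k^{1/2}\|_2\,\|f_k^{1/2}q_k\|_\infty
\le\vphi(e_k)^{1/2}\vphi(e_kf)^{1/2}\le\vphi(e_kf).
\]
Finally, $\sum_k\vphi(e_kf)\le N\|f\|_1$.
\end{proof}

We can now prove \eqref{e:pair}. Write $\Om=\sum_{N\ge1}\Om_N$, where $\Om_N$ is the
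restriction of $\Om$ to the set on which $N$ is the least positive integer with
$|\Om|\le2^{N/32}$. Then
\[
\|\Om_N\|_\infty\le2^{N/32},\qquad\sum_NN\|\Om_N\|_1\lc A_\Om .
\]
By \eqref{e:local} and $h=\zeta h\zeta$,
\[
\vphi\big(h^*\,T_J(f-g)\big)=\sum_{N\ge1}I_N,\qquad
I_N=\vphi\Big(h^*\sum_{|j|\le J}K_j^{\Om_N}*\sum_{n\ge1}b_{j+n}\Big).
\]
For fixed $N$, Lemma \ref{l:window} gives
\[
\sum_{n\ge1}b_{j+n}=z_{j+N}+2\re\beta_{j+N}+\sum_{n>N}b_{j+n}.
\]
To the first term we apply Young's inequality in $L_1$ and $\|h\|_\infty\le1$.
To the second we apply Proposition \ref{p:main} with $n=N$, and to the rest we
apply it with each $n>N$. The result is
\[
|I_N|\lc N\|\Om_N\|_1\,\mu+2^{N/32}\sum_{n\ge N}n2^{-n/16}\mu
\lc N\big(\|\Om_N\|_1+2^{-N/32}\big)\mu .
\]
Hence $\sum_N|I_N|\lc A_\Om\mu$. Together with \eqref{e:good}, this proves
\eqref{e:pair} and Theorem~\ref{t:main}. \qed

\section{Proof of Proposition \ref{p:main}}\label{s:prop}

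We may assume $\|\omega\|_\infty=1$. It suffices to prove the estimate with
$\beta_k$ in place of $\re\beta_k$. The estimate for $\beta_k^*$ then follows by
taking adjoints, which replaces $(\omega,h)$ by $(\overline\omega,h^*)$.

Define scalar functions $m_k(x)=\tau(e_k(x)f_k(x))^{1/2}$, and let $m_Q$ be the
value of $m_k$ on $Q\in\Q_k$. By \eqref{e:adm} and \eqref{e:mass},
\begin{equation}\label{e:sums}
\sum_ke_k\le n,\qquad\sum_k\vphi(e_k)\le n\mu,\qquad
\sum_k\|m_k\|_2^2=\sum_k\vphi(e_kf)\le n\mu .
\end{equation}

\begin{lemma}\label{l:cube}
For $Q\in\Q_k$ and every bounded measurable scalar function $s$ on $Q$,
\[
\Big\|\frac1{|Q|}\int_Qs(y)\beta_k(y)\,dy\Big\|_{L_2(\M)}\lc m_Q\sup_Q|s| .
\]
\end{lemma}

\begin{proof}
The average equals $|Q|^{-1}\int_Q(s(y)-s_Q)\,e_Qf(y)c_Q\,dy$, where $s_Q$ is the
mean of $s$. For $a\in L_2(\M)$,
\[
|\tau(a^*e_Qf(y)c_Q)|\le\|e_Qf(y)^{1/2}\|_2\,\|f(y)^{1/2}c_Qa^*\|_2 .
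\]
The squares of these two factors have means $m_Q^2$ and
$\tau(ac_Q^*f_Qc_Qa^*)\le2^d\|a\|_2^2$ over $Q$. Apply the Cauchy--Schwarz
inequality in $y$.
\end{proof}

Put $\delta=2^{-n/2}$. For $v\in\Sph$ define
\[
\Delta_v=\{\theta\in\Sph:|\theta-v|<\delta\},\qquad
\omega_v=\frac{\omega\chi_{\Delta_v}}{\sigma(\Delta_v)},\qquad
F_v=\sum_kK_{k-n}^{\omega_v}*\beta_k .
\]
The number $\sigma(\Delta_v)$ does not depend on $v$. Hence
$\omega=\int\omega_v\,d\sigma(v)$, and our task is to bound
$\int\vphi(h^*F_v)\,d\sigma(v)$. Note that $\|\omega_v\|_1\le1$ and
$\|\omega_v\|_\infty\lc\delta^{1-d}$.
Let $P_v$ be the Fourier projection onto the double cone
\[
\Gamma_v=\big\{\xi:|\inn v\xi|>2\delta(|\xi_1|+\dots+|\xi_d|)\big\},
\]
and let $h_v=h-P_vh$. Then
\begin{equation}\label{e:split}
|\vphi(h^*F_v)|\le\|h_v\|_4\,\|F_v\|_{4/3}+\|h\|_2\,\|P_vF_v\|_2 .
\end{equation}
We estimate the three unknown norms in turn.

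\begin{lemma}\label{l:tube}
$\|F_v\|_{4/3}\lc n\mu^{3/4}$.
\end{lemma}

\begin{proof}
With $D=1+\sqrt d$, consider the tubes
\[
R_k=\big\{x:|\inn xv|\le D2^{n-k},\ |x-\inn xvv|\le D\delta2^{n-k}\big\},
\qquad w_k=|R_k|^{-1}\chi_{R_k}.
\]
We have $|K_{k-n}^{\omega_v}|\lc\delta^{1-d}2^{(k-n)d}\lc|R_k|^{-1}$. Since
$\delta2^n\ge1$, the tube $R_k$ contains the $\sqrt d\,2^{-k}$-neighborhood of the
support of this kernel. So for $Q\in\Q_k$,
\[
\sup_{y\in Q}|K_{k-n}^{\omega_v}(x-y)|\lc\inf_{y\in Q}w_k(x-y).
\]
Let $u\in L_4(\A)$. As $\beta_k=e_Q\beta_k$ on $Q$, Lemma \ref{l:cube} yields
\[
\Big|\tau\Big(u(x)^*\int_QK_{k-n}^{\omega_v}(x-y)\beta_k(y)\,dy\Big)\Big|
\lc m_Q\|e_Qu(x)\|_2\int_Qw_k(x-y)\,dy .
\]
Sum over $Q$ and $k$, integrate in $x$, and apply the Cauchy--Schwarz inequality.
With $W=\sum_kw_k*e_k$, we obtain from \eqref{e:sums}
\begin{align*}
|\vphi(u^*F_v)|
&\lc\sum_k\iint w_k(x-y)\,m_k(y)\,\|e_k(y)u(x)\|_2\,dy\,dx\\
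&\le(n\mu)^{1/2}\vphi(u^*Wu)^{1/2}\le(n\mu)^{1/2}\|W\|_2^{1/2}\|u\|_4 .
\end{align*}
It remains to bound $\|W\|_2$. For $l\ge k$ we have $R_k+R_l\subset2R_k=R_{k-1}$,
and so $w_k*w_l\le2^dw_{k-1}$. Hence
\[
\sum_{l\ge k}w_k*w_l*e_l\le2^dw_{k-1}*\sum_le_l\le2^dn .
\]
Since $w_k$ is even, it follows that
\[
\|W\|_2^2\le2\sum_k\vphi\Big(e_k\sum_{l\ge k}w_k*w_l*e_l\Big)
\le2^{d+1}n\sum_k\vphi(e_k)\lc n^2\mu .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cone}
$\|P_vF_v\|_2\lc\delta(n\mu)^{1/2}$.
\end{lemma}

\begin{proof}
We first write $\beta_k$ as a sum of derivatives of $L_2$ functions, by the formula
behind the Sobolev embedding on a cube. If $\psi$ is smooth and $y\in I=[a,a+\ell)$,
integration by parts gives
\[
\psi(y)=\frac1\ell\int_I\psi(x)\,dx
+\frac1\ell\int_I\Big(\frac{x-a}\ell-\chi_{\{x>y\}}\Big)\,\ell\psi'(x)\,dx .
\]
Apply this to an exponential in each coordinate and multiply. For $y\in Q\in\Q_k$
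we get
\[
e^{-i\inn y\xi}=\sum_{\alpha\in\{0,1\}^d}(-i2^{-k}\xi)^\alpha\,
\frac1{|Q|}\int_Qs_{Q,\alpha}(x,y)e^{-i\inn x\xi}\,dx,
\]
where $s_{Q,\alpha}$ does not depend on $\xi$, $|s_{Q,\alpha}|\le1$, and $s_{Q,0}=1$.
For $x\in Q\in\Q_k$ set
\[
u_{k,\alpha}(x)=\frac1{|Q|}\int_Qs_{Q,\alpha}(x,y)\beta_k(y)\,dy .
\]
Then $u_{k,0}=0$, because $\beta_k$ has mean zero on each $Q$. Also
$\|u_{k,\alpha}(x)\|_2\lc m_k(x)$ by Lemma \ref{l:cube}. Therefore
\begin{equation}\label{e:sob}
\widehat{\beta_k}(\xi)=\sum_{\alpha\ne0}(-i2^{-k}\xi)^\alpha\,\widehat{u_{k,\alpha}}(\xi),
\qquad\sum_{k,\alpha}\|u_{k,\alpha}\|_2^2\lc n\mu .
\end{equation}

Now let $\xi\in\Gamma_v$ and put $t_k=\delta2^{n-k}|\xi|$, so that
$2^{-k}|\xi|=\delta t_k$. For $\theta\in\Delta_v$ we have
$|\inn\theta\xi|\ge\delta|\xi|$. By \eqref{e:polar} and the decay of $\Phi$, for
$1\le|\alpha|\le d$,
\[
\big|(2^{-k}\xi)^\alpha\,\widehat{K_{k-n}^{\omega_v}}(\xi)\big|
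\lc(\delta t_k)^{|\alpha|}(1+t_k)^{-d-1}\le\delta\min(t_k,t_k^{-1}).
\]
The squares of the right-hand side add up over $k$ to $O(\delta^2)$. So
\eqref{e:sob} and the Cauchy--Schwarz inequality give
\[
\|\widehat{F_v}(\xi)\|_2^2\lc\delta^2\sum_{k,\alpha}\|\widehat{u_{k,\alpha}}(\xi)\|_2^2
\qquad(\xi\in\Gamma_v).
\]
Integrate over $\Gamma_v$ and use Plancherel's theorem.
\end{proof}

\begin{lemma}\label{l:slab}
$\int_{\Sph}\|h_v\|_4\,d\sigma(v)\lc\delta^{1/8}\mu^{1/4}$.
\end{lemma}

\begin{proof}
The set $\Gamma_v$ is the disjoint union of
\[
\bigcap_{\varepsilon\in\{-1,1\}^d}\{\xi:\inn{v-2\delta\varepsilon}\xi>0\}
\]
and its reflection in the origin. So $P_v$ is either zero or a sum of two products
of $2^d$ half-space projections. By Lemma \ref{l:riesz} and \eqref{e:test},
$\|h_v\|_6\lc\|h\|_6\le\mu^{1/6}$.

If $\xi\notin\Gamma_v$, then $|\inn v\xi|\le2\sqrt d\,\delta|\xi|$. For fixed
$\xi\ne0$ this confines $v$ to a set of measure $\lc\delta$. Plancherel's theorem
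thus gives $\int\|h_v\|_2^2\,d\sigma(v)\lc\delta\mu$. By H\"older's inequality,
\[
\int\|h_v\|_4\,d\sigma(v)\le\int\|h_v\|_2^{1/4}\|h_v\|_6^{3/4}\,d\sigma(v)
\lc(\delta\mu)^{1/8}\mu^{1/8}.\qedhere
\]
\end{proof}

Integrating \eqref{e:split} in $v$ and inserting Lemmas \ref{l:tube}, \ref{l:cone}
and \ref{l:slab}, we conclude that
\[
\Big|\vphi\Big(h^*\sum_kK_{k-n}^\omega*\beta_k\Big)\Big|
\lc n\delta^{1/8}\mu+n^{1/2}\delta\mu\lc n2^{-n/16}\mu .
\]
This proves Proposition \ref{p:main}. \qed

\end{document}
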